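\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bla}{{\underline{\lambda}}}
\newcommand{\Lotimes}{\otimes^{L}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\grade}{grade}
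\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Dim}{Dim}

\title{Weighted KLR algebras and the Auslander condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over any field, cyclotomic $q$-Schur algebras and
diagrammatic Cherednik algebras are Auslander regular. We also prove
that the algebras categorifying tensor products of integrable highest
weight modules are Auslander--Gorenstein, in every symmetrizable type
and over any field. This extends a theorem of Ko, Mazorchuk and
Mr\dj en on the BGG category $\cO$.

Both results are cases of one theorem on steadied quotients of
weighted KLR algebras, which also determines the grade of every simple
module and the projective dimension of its injective hull. For tensor
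product algebras, these numbers can be read off from the crystal.

The proof uses a complex of bimodules indexed by the directions at
infinity of a real hyperplane arrangement. This complex inverts the
dualizing bimodule, and its homology is controlled by the topology of
half-open convex cones.
\end{abstract}

\maketitle

\section{Introduction}

The blocks of category $\cO$ for a semi-simple Lie algebra share an
important homological property with commutative regular rings. A
finite dimensional algebra $A$ is called {\bf Auslander--Gorenstein} if
it has finite injective dimension on both sides and its minimal
injective resolution $0\to A\to I^0\to I^1\to\cdots$ satisfies
$\pd I^i\leq i$ for all $i$. It is {\bf Auslander regular} if it also
has finite global dimension. For such algebras, the {\bf grade}
\[\grade M=\min\{i\mid \Ext^i_A(M,A)\neq 0\}\]
behaves like the codimension of the support of $M$; see \cite{KM} for
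a survey.

Answering a question of Marczinzik, Ko, Mazorchuk and Mr\dj en
\cite{KMM} proved that the blocks of $\cO$ are Auslander regular. They
also treated parabolic category $\cO$, and showed that the so-called
$\mathcal S$-subcategories are Auslander--Gorenstein. Earlier,
Mazorchuk \cite{Maz} had shown that the projective dimensions of the
indecomposable injectives in a regular block are twice the values of
Lusztig's $a$-function.

In type A, these blocks belong to a much larger family, the steadied
quotients of weighted Khovanov--Lauda--Rouquier algebras defined by
Webster \cite{WebwKLR}. The family contains the tensor product (or
KLRW) algebras of every symmetrizable Kac--Moody algebra, the
diagrammatic Cherednik algebras and, up to Morita equivalence, the
cyclotomic $q$-Schur algebras. It is defined over every field.
Marczinzik's question makes sense for all of these algebras, but the
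Kazhdan--Lusztig combinatorics behind the proofs for $\cO$ is not
available in this generality. We answer the question here.

Let $W$ be a weighted KLR algebra with $d$ black strands, and let $T$
be its steadied quotient. The idempotents $e_x$ of $W$ correspond to
chambers $x$ of an affine hyperplane arrangement in $\R^d$. The
{\bf rank} of a chamber is the dimension of the cone of directions in
which it is unbounded. For a simple $T$-module $L$, with injective
hull $I(L)$, we put
\[\delta(L)=d-\max\{\rk x\mid e_xL\neq 0\}.\]
Precise definitions are in Section \ref{sec:algebras}.

\begin{itheorem}\label{thm:A}
Let $T$ be a finite dimensional steadied quotient over an arbitrary
field. Then $T$ is Auslander--Gorenstein. More precisely, for simple
modules $L$ and $L'$:
\begin{enumerate}
\item $\Ext^i_T(I(L'),L)=0$ unless $2\delta(L)\leq i\leq 2\delta(L')$.
\item $\grade L=\pd I(L)=2\delta(L)$.
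\item The injective dimension of $T$ is the largest value of
  $2\delta$. Its dominant dimension is the smallest non-zero value of
  $2\delta$, and is infinite if there is none.
\end{enumerate}
\end{itheorem}

The finite dimensionality is automatic for the algebras mentioned
above. In the two main cases, we obtain:

\begin{itheorem}\label{thm:B}
Let $\K$ be a field.
\begin{enumerate}
\item The diagrammatic Cherednik algebras with $n$ strands are
  Auslander regular, of global dimension at most $2n$. So are the
  cyclotomic $q$-Schur algebras of rank $n$, of any level, for all
  $q\neq 0,1$ and all non-zero cyclotomic parameters.
\item Let $\bla=(\lambda_1,\dots,\lambda_\ell)$ be dominant weights of
  a symmetrizable Kac--Moody algebra, with sum $\lambda$. The tensor
  product algebra $T^\bla_\nu$ is Auslander--Gorenstein for every
  weight $\nu$.
\item Assume that $\K$ is algebraically closed. If a simple
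  $T^\bla_\nu$-module $L$ lies in a component of highest weight $\mu$
  of the crystal $B(\lambda_1)\otimes\cdots\otimes B(\lambda_\ell)$,
  then
  \[\grade L=\pd I(L)=2\hgt(\lambda-\mu).\]
\end{enumerate}
\end{itheorem}

Thus the injective and dominant dimensions of $T^\bla_\nu$ do not
depend on the characteristic. For tensor powers of the vector
representation of $\mathfrak{sl}_n$, the weight $\mu$ is a partition,
and $\hgt(\lambda-\mu)=\sum_k(k-1)\mu_k$ is the $a$-function of type
A, in agreement with \cite{Maz}. For $q$-Schur algebras, $\delta$ does
depend on the characteristic, as one sees from the global dimensions
computed in level one by Totaro and Donkin \cite{Tot,Don}. In that
family our description of $\delta(L)$ is in terms of the idempotents
acting non-trivially on $L$; we do not give a formula in terms of
multipartitions.

The same method applies before we take the quotient. The algebra $W$
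is finite over a central polynomial ring $Z$. For a finitely generated
$W$-module $M$, we put $\Dim M=\max_x(\dim_Ze_xM+\rk x)$, where
$\dim_Z$ is the dimension of the support.

\begin{itheorem}\label{thm:C}
The Noetherian ring $W$ is Auslander--Gorenstein, of injective
dimension at most $2d$. Every non-zero finitely generated module
satisfies $\grade M+\Dim M=2d$.
\end{itheorem}

Our main tool is a complex $\cC$ of $W$-bimodules with one term for
each cone of directions at infinity. It is modeled on the complexes
which realize Alvis--Curtis and Aubert duality \cite{DL,CR,Aub}. We
show that, up to a shift and an automorphism, $\cC$ is inverse to the
dualizing bimodule of $W$. The groups $\Ext^i_T(I(L'),L)$ are then
obtained by applying $\cC$ twice, and each application obeys simple
bounds in terms of rank.

This pattern has several precedents. The link between the Auslander
condition and the homology of the Serre functor is explained in
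\cite{KMM}. Webster showed that the Serre functor of a tensor product
algebra is a full twist \cite{WebKnot}, and that reversing the
weighting of a diagrammatic Cherednik algebra gives Ringel duality
\cite{WebRou}. For rational Cherednik algebras over $\mathbb C$, Losev
\cite{Los} proved that Ringel duality is perverse for the filtration
by supports. Rank is our substitute for the dimension of support. The
proofs of Theorems \ref{thm:A} and \ref{thm:C} do not use these
results.

\section{Weighted KLR algebras}\label{sec:algebras}

\subsection{Algebras attached to arrangements}

It is convenient to define our algebras by their polynomial
representations. We compare with the diagrammatic definitions in
Section \ref{sec:diagrams}.

Fix a field $\K$, an integer $d\geq 1$ and a Young subgroup
$\fS\subset S_d$. This group permutes the coordinates $t_1,\dots,t_d$
of $V=\R^d$ and the variables of $S=\K[Y_1,\dots,Y_d]$. The invariants
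$Z=S^\fS$ form a polynomial ring in $d$ variables. The positive roots
are the $Y_b-Y_a$ with $a<b$ in the same $\fS$-orbit, and the dominant
Weyl chamber is the one where the corresponding functions $t_b-t_a$
are positive. For a simple reflection $s$ with root $\alpha_s$, let
$\partial_s=\alpha_s^{-1}(s-1)$.

We use the following standard facts, which hold over any commutative
base ring. The ring $S$ is free over $Z$, and the Demazure operators
$\partial_w$ are a basis of $\End_Z(S)$ as a left $S$-module. The map
$\tau=\partial_{w_0}\colon S\to Z$ defines a perfect pairing
$(f,g)\mapsto\tau(fg)$, and $\tau\circ w=\sgn(w)\tau$.

\begin{definition}
An {\bf arrangement datum} is a finite $\fS$-set $J$ together with a
non-constant affine function $f_j$ on $V$ and a non-zero polynomial
$Q_j\in S$ for each $j\in J$. We require that $f_{wj}=f_j\circ w^{-1}$
and $Q_{wj}=w(Q_j)$, and that no hyperplane $f_j=0$ is a reflecting
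hyperplane of $\fS$.
\end{definition}

Let $\cH$ be the set consisting of the hyperplanes $f_j=0$ and the
reflecting hyperplanes, and let $N=|\cH|$. A {\bf sign vector} is a
choice of a side of each $H\in\cH$. In particular, each chamber of
$\cH$ is a sign vector. We write $-\sigma$ for the opposite of
$\sigma$, and $\ell(\sigma,\sigma')$ for the number of hyperplanes
where $\sigma$ and $\sigma'$ differ. We say that $\sigma'$ lies
{\bf between} $\sigma$ and $\sigma''$ if no hyperplane separates
$\sigma'$ from both, that is, if
$\ell(\sigma,\sigma'')=\ell(\sigma,\sigma')+\ell(\sigma',\sigma'')$.

The letters $x,y,z$ always denote {\bf dominant} chambers, meaning
those inside the dominant Weyl chamber. Every chamber is uniquely of
the form $wy$. For chambers $c,c'$, put
\[Q(c,c')=\prod_{f_j(c')>0>f_j(c)}Q_j.\]
Then $Q(c,c')Q(c',c'')$ is divisible by $Q(c,c'')$, and equals it when
$c'$ lies between $c$ and $c''$.

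\begin{definition}
Take one copy $S_x$ of $S$ for each dominant chamber $x$, and let
$e_x$ be the projection of $\bigoplus_yS_y$ to $S_x$. The algebra $W$
is the subalgebra of $\End_Z(\bigoplus_yS_y)$ generated by
\begin{itemize}
\item the operators $fe_x$ for $f\in S$,
\item the maps $S_y\to S_x$ given by multiplication by $Q(x,y)$,
\item the operators $\partial_se_x$, whenever the hyperplane of $s$
  supports a facet of $x$.
\end{itemize}
\end{definition}

Every element of $e_xWe_y$ is uniquely a sum $\sum_{w}a_ww$ with $a_w$
in the ring $S'$ obtained from $S$ by inverting the roots. Its
{\bf support} is the set of $w$ with $a_w\neq0$.

Multiplication operators and the $\partial_s$ are self-adjoint for
$\tau$. Taking adjoints therefore identifies $W^\op$ with the algebra
of the datum in which every $f_j$ is replaced by $-f_j$. This fixes
the $e_x$ and inverts supports. Consequently, everything we prove has
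a {\bf mirror image}, with left and right exchanged.

\subsection{A basis and a filtration}

For each $x$ and each chamber $wy$, choose a gallery
$x=c_0,c_1,\dots,c_m=wy$ of minimal length, and write $c_k=w_ky_k$. If
the $k$th step crosses a reflecting hyperplane, then $y_k=y_{k-1}$ and
$w_k=w_{k-1}s$ for a simple reflection $s$; to this step we attach
$\partial_se_{y_k}$. Otherwise $w_k=w_{k-1}$, and we attach
$Q(y_{k-1},y_k)\colon S_{y_k}\to S_{y_{k-1}}$. Let
$\psi(x,wy)\in e_xWe_y$ be the product of these operators, read from
left to right. The reflections which occur form a reduced word for
$w$, so
\begin{equation}\label{eq:leading}
\psi(x,wy)\in \frac{Q(x,wy)}{\Delta_w}\,w+\sum_{w'<w}S'w'.
\end{equation}
Here $<$ is the Bruhat order, and $\Delta_w$ is the product of the
positive roots whose hyperplanes separate $x$ from $wy$.

The next lemma is the version of \cite[Thm.~2.8]{WebwKLR} that we
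need.

\begin{lemma}\label{lem:basis}
The elements $\psi(x,wy)$, for $w\in\fS$, are a basis of $e_xWe_y$ as
a left $S$-module and as a right $S$-module. If $I\subset\fS$ is a
lower set in Bruhat order, then those with $w\in I$ span the elements
supported in $I$.
\end{lemma}

\begin{proof}
By \eqref{eq:leading} these elements are independent, and it suffices
to show that they span on the left.

Adjoin a variable $h$ to $\K$ and replace each $Q_j$ by $Q_j+h$. The
resulting algebra surjects onto $W$ by setting $h=0$, so we may prove
spanning there. The polynomials $Q(c,c')$ are now coprime to all
roots.

The coefficient $a_w$ of any element of $e_xWe_y$ lies in
$Q(x,wy)S'$, since this holds for the generators and is preserved by
composition. If $w$ is maximal in the support, then expanding in
Demazure operators shows that $a_w\in\Delta_w^{-1}S$ as well. Hence
$a_w\in Q(x,wy)\Delta_w^{-1}S$. We subtract a multiple of $\psi(x,wy)$
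and use induction on the Bruhat order.
\end{proof}

In particular, $W$ is free of finite rank over its central subring
$Z$.

Suppose that $r$ is a reflection with $rw<w$. A minimal gallery from
$x$ to $wy$ crosses the hyperplane of $r$. Reflecting the part after
the crossing gives a shorter gallery from $x$ to $rwy$. Thus
$\{w\mid \ell(x,wy)\leq m\}$ is a lower set, and we let $F_me_xWe_y$
be the space of elements supported there. By the triangle inequality,
this makes $W$ a filtered algebra. We write $[x,c]$ for the class of
$\psi(x,c)$ in $\gr W$; it has degree $\ell(x,c)$. Comparing leading
terms in \eqref{eq:leading}, we find that $[x,wy]f=w(f)[x,wy]$ for
$f\in S$, and
\begin{equation}\label{eq:product}
[x,wy]\,[y,c]=\begin{cases}
[x,wc]&\text{if $wy$ lies between $x$ and $wc$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Steadied quotients}

The {\bf recession cone} of a chamber is
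$\rec(c)=\{u\in V\mid c+u\subset c\}$. It is the closed cone cut out
by the linear parts of the inequalities defining $c$. We put
$\rk c=\dim\rec(c)$. For a non-zero $W$-module $M$, we put
$\rk M=\max\{\rk x\mid e_xM\neq0\}$.

Fix a non-zero $\fS$-invariant linear function $\xi$ on $V$. Let $e^-$
be the sum of the $e_x$ such that $\xi$ takes a negative value on
$\rec(x)$; we call these chambers {\bf unsteady}. Define $e^+$
similarly, using positive values.

\begin{definition}\label{def:steadied}
We call $\xi$ {\bf generic} if it takes both signs on every recession
cone which meets $\ker\xi$ in a non-zero vector. For generic $\xi$,
the {\bf steadied quotient} of $W$ is $T=W/We^-W$. For a simple
$T$-module $L$, we put $\delta(L)=d-\rk L$.
\end{definition}

\begin{example}
Let $d=1$ and $\xi=t_1$, and take the two walls $t_1=0$ and $t_1=1$,
both with $Q=Y_1$. The left chamber is unsteady, and $T$ is the
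$5$-dimensional algebra of a regular block of $\cO$ for
$\mathfrak{sl}_2$. The simple module supported on the right chamber
has $\delta=0$, and its injective hull is projective. The one
supported on the bounded chamber has $\delta=1$, and its injective
hull has projective dimension $2$.
\end{example}

\subsection{Relationship to diagrammatic algebras}\label{sec:diagrams}

Consider a quiver whose edges $\mathsf e$ carry weights
$\vartheta_{\mathsf e}\in\R$ and polynomials $Q_{\mathsf e}(u,v)$, as
in \cite[\S 2.1]{WebwKLR}. In particular, $Q_{\mathsf e}(u,0)$ and
$Q_{\mathsf e}(0,v)$ are non-zero monomials. Loops are allowed, as
long as their weights are non-zero. Choose red lines at positions
$\vartheta_r\in\R$, labeled by dominant weights $\lambda_r$. Label the
black strands $1,\dots,d$ by vertices $i_1,\dots,i_d$, with equal
labels consecutive, and let $\fS$ be the stabilizer of this labeling.

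We take $\xi=t_1+\cdots+t_d$ and the following datum:
\begin{itemize}
\item the wall $t_a+\vartheta_{\mathsf e}=t_b$ with polynomial
  $Q_{\mathsf e}(Y_a,Y_b)$, for each edge $\mathsf e$ and each pair
  $a\neq b$ such that $\mathsf e$ has head $i_a$ and tail $i_b$;
\item the wall $t_a=\vartheta_r$ with polynomial
  $Y_a^{\langle\alpha_{i_a}^\vee,\lambda_r\rangle}$, for each $a$ and
  $r$.
\end{itemize}
The signs of the $f_j$ are chosen to match the polynomial
representation of \cite[Prop.~2.7]{WebwKLR}.

A loading is a generic point of the dominant Weyl chamber, and in that
representation the generating diagrams act by our generators. By
\cite[Thm.~2.8]{WebwKLR}, the diagrams between two loadings are
spanned over $S$ by one diagram for each element of $\fS$. Lemma
\ref{lem:basis} then shows that the representation is faithful.
Loadings in the same chamber give isomorphic idempotents, so the
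(reduced) weighted KLR algebra is Morita equivalent to $W$.

For $D\subset\{1,\dots,d\}$, let $1_D\in V$ be its indicator vector.
All our walls have linear part $t_a-t_b$ or $t_a$. Therefore
\begin{equation}\label{eq:indicator}
u\in\rec(x)\quad\Longrightarrow\quad
-1_{\{a\,\mid\, u_a<0\}}\in\rec(x)\ \text{ and }\
1_{\{a\,\mid\, u_a>0\}}\in\rec(x).
\end{equation}
It follows that $\xi$ is generic. It also follows that a chamber is
unsteady exactly when it contains a loading in which a non-empty group
of black strands lies far to the left of everything else. So $T$ is
Morita equivalent to the reduced steadied quotient of \cite{WebwKLR}.

\begin{lemma}\label{lem:finite}
For these data, $T$ is finite dimensional.
\end{lemma}

\begin{proof}
Replacing each $\partial_s$ in $\psi(x,wy)$ by
$s=1+\alpha_s\partial_s$ shows that $Q(x,wy)w$ lies in $e_xWe_y$.

Fix $x$ and a non-empty set $D$. Let $c=wy$ be the chamber reached by
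moving a point of $x$ far in the direction $-1_D$. Then $y$ is
unsteady. The product of $Q(x,wy)w$ and $Q(y,w^{-1}x)w^{-1}$ is
$R_De_x$, where $R_D=Q(x,c)Q(c,x)$. Thus $R_De_x=0$ in $T$.

Each wall separating $x$ from $c$ involves exactly one strand from
$D$. Hence $R_D$ does not vanish at any point of $\overline\K^{\,d}$
whose non-zero coordinates are exactly those in $D$. So the $R_D$ have
no common zero except possibly the origin. Since $e_xT$ is finitely
generated over $S$ and is killed by every $R_D$, it is finite
dimensional.
\end{proof}

\section{A complex of bimodules}

We now return to an arbitrary arrangement datum. Complexes are graded
homologically, and $M[k]$ is the module $M$ placed in degree $k$.

\subsection{Faces at infinity}

Consider the linear hyperplanes parallel to those of $\cH$, together
with the coordinate hyperplanes and $\ker\xi$. They divide $V$ into
relatively open cones, which we call {\bf faces}; the smallest is
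$\{0\}$. Every recession cone is a union of faces. Each $\fS$-orbit of
faces contains exactly one {\bf dominant} face $F$, lying in the
closed dominant Weyl chamber. Its stabilizer $\fS_F$ is a standard
parabolic subgroup, which fixes $F$ pointwise.

For a dominant face $F$, let $e_F$ be the sum of the $e_x$ with
$F\subset\rec(x)$. Let $W_F$ be the subalgebra of $e_FWe_F$ consisting
of the elements supported in $\fS_F$. Then $W_{\{0\}}=W$, and
$W_F\subset W_{F'}$ whenever $F'$ lies in the closure of $F$.

Given any face $G$, let $G\circ x$ be the chamber reached by moving a
point of $x$ far in a direction from $G$. (This is the analogue at
infinity of Tits's projection.) It lies on the same side as $x$ of
every hyperplane parallel to $G$, and on the side toward which $G$
points of every other hyperplane. When $x$ is fixed, we write
$G\circ x=w_Gz_G$ with $z_G$ dominant. If $G\in\fS F$ with $F$
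dominant, then $w_GF=G$ and $F\subset\rec(z_G)$.

\begin{lemma}\label{lem:gate}
Left multiplication by the elements $\psi(x,G\circ x)$ gives an
isomorphism of filtered right $W_F$-modules
\[\bigoplus_{G\in\fS F}e_{z_G}W_F\ \cong\ e_xWe_F,\]
where the filtration on the summand for $G$ is shifted by
$\ell(x,G\circ x)$.
\end{lemma}

\begin{proof}
It suffices to pass to associated graded modules. The right side has
the basis $[x,c]$, where $c=wy$ and $F\subset\rec(y)$. Given such a
$c$, put $G=wF$, so that $G\subset\rec(c)$. The chamber $G\circ x$
agrees with $x$ on the hyperplanes parallel to $G$, and with $c$ on
all the others. So it lies between them, and \eqref{eq:product} gives
\begin{equation}\label{eq:gate}
[x,c]=[x,G\circ x]\,[z_G,w_G^{-1}c].
\end{equation}
Here $w_G^{-1}w\in\fS_F$, and $c\mapsto(G,w_G^{-1}c)$ is a bijection
between the bases of the two sides.
\end{proof}

Orient all faces in an $\fS$-invariant way, and let $[G:G']=\pm1$ be
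the incidence number of a face $G$ and a facet $G'$ of it. Put
$V^\pm=\{u\in V\mid\pm\xi(u)\geq0\}$.

\begin{definition}
Let $\Gamma$ be one of $V,V^+,V^-$. The complex of $W$-bimodules
$\cK(\Gamma)$ has terms
\[\cK_k(\Gamma)=\bigoplus_{\substack{F\subset\Gamma\text{ dominant}\\
\dim F=k}}We_F\otimes_{W_F}e_FW\qquad(0\leq k\leq d).\]
For a facet $F'$ of $F$, the component of the differential from $F$ to
$F'$ is $a\otimes b\mapsto[F:F']\,a\otimes b$. We put $\cC=\cK(V)$.
\end{definition}

Note that $\cK_0(\Gamma)=W$. By Lemma \ref{lem:gate} and its mirror
image, $\cK_k(\Gamma)$ is projective on each side. In fact, as a left
module it is a finite sum of modules $We_z$ with $\rk z\geq k$.

\subsection{The associated graded complex}

The {\bf dualizing bimodule} is $\omega=\Hom_Z(W,Z)$, with
$(a\phi b)(g)=\phi(bga)$. We will apply $\cK(\Gamma)$ to the left
modules $We_y$ and $\omega e_y$. The two computations are the same,
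because $\omega e_y$ behaves like the projective module attached to
the sign vector $-y$.

\begin{lemma}\label{lem:sign}
Let $(M,\sigma_0)$ be $(We_y,y)$ or $(\omega e_y,-y)$. Then $M$ is a
filtered module, and $e_xM$ has a filtered left $S$-basis of elements
$m(x,\sigma)$ of degree $\ell(x,\sigma)$, for $\sigma\in\fS\sigma_0$.
In $\gr M$ we have
\begin{equation}\label{eq:action}
[x,wz]\,m(z,\sigma)=\begin{cases}
m(x,w\sigma)&\text{if $wz$ lies between $x$ and $w\sigma$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $We_y$, take $m=\psi$ and use \eqref{eq:product}.

In the other case, $e_x\omega e_y=\Hom_Z(e_yWe_x,Z)$. Its $k$th
filtered piece is defined to be the annihilator of $F_{N-k-1}e_yWe_x$.
This makes $\omega e_y$ a filtered module. Using the right $S$-basis
of $e_yWe_x$, define
\[m(x,-v^{-1}y)\bigl(\psi(y,v'x)f\bigr)=
\begin{cases}\sgn(v)\,\tau(f)&v'=v,\\0&v'\neq v.\end{cases}\]
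These functionals form a left $S$-basis, since $\tau$ gives a perfect
pairing. The one displayed has degree
$N-\ell(y,vx)=\ell(x,-v^{-1}y)$.

In $\gr W$, the product $[y,v'x]f[x,wz]$ equals $[y,v'wz]w^{-1}(f)$ if
$\ell(y,v'wz)=\ell(y,v'x)+\ell(x,wz)$, and is zero otherwise. We also
have $\tau(w^{-1}f)=\sgn(w)\tau(f)$. Hence, with $v'=vw^{-1}$, the
product $[x,wz]\,m(z,-v^{-1}y)$ equals $m(x,-(v')^{-1}y)$ when this
equation of lengths holds, and is zero otherwise. The equation of
lengths is the betweenness condition in \eqref{eq:action}.
\end{proof}

Fix $x$. For $H\in\cH$, let $h_H$ be the linear part of an equation of
$H$ which is positive on $x$. Thus every $h_H$ is non-negative on
$\rec(x)$. Let $A(x,\sigma)$ be the set of hyperplanes on which $x$
and $\sigma$ agree. For $B\subset A(x,\sigma)$, consider the half-open
cone
\[R_B(x,\sigma)=\{u\in V\mid h_H(u)<0\text{ for }H\in B,\quad
h_H(u)\geq0\text{ for }H\in A(x,\sigma)\setminus B\}.\]

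If $R$ is a locally closed union of faces, we write $C_\bullet(R)$ for
its cellular chain complex over $\K$. It has the faces in $R$ as a
basis, and it computes the Borel--Moore homology of $R$.

\begin{proposition}\label{prop:graded}
For $M$ as in Lemma \ref{lem:sign}, the complex
$e_x\cK(\Gamma)\otimes_WM$ has a finite filtration whose associated
graded complex is
\[\bigoplus_{\sigma\in\fS\sigma_0}\ \bigoplus_{B\subset A(x,\sigma)}
S\otimes_\K C_\bullet\bigl(\Gamma\cap R_B(x,\sigma)\bigr).\]
\end{proposition}

\begin{proof}
Give $e_xWe_F\otimes_{W_F}e_FM$ the tensor product filtration. The
differential and the left action of $W$ respect it. By Lemmas
\ref{lem:gate} and \ref{lem:sign}, the associated graded complex has a
left $S$-basis
\[\langle G,\sigma\rangle=[x,G\circ x]\otimes m(z_G,w_G^{-1}\sigma),\]
where $G$ runs over all faces in $\Gamma$ and $\sigma\in\fS\sigma_0$.
Let $B(G)$ be the set of $H\in A(x,\sigma)$ with $h_H(G)<0$. These are
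the hyperplanes separating $G\circ x$ from both $x$ and $\sigma$, so
$\langle G,\sigma\rangle$ has degree
\[\ell(x,G\circ x)+\ell(G\circ x,\sigma)=\ell(x,\sigma)+2|B(G)|.\]

Let $G'$ be a facet of $G$. Then $G'\subset\rec(G\circ x)$, and
\eqref{eq:gate} gives
\[[x,G\circ x]=[x,G'\circ x]\,[z_{G'},w_{G'}^{-1}(G\circ x)].\]
Move the second factor across the tensor sign and apply
\eqref{eq:action}. We find that the corresponding term of the
differential of $\langle G,\sigma\rangle$ is
$[G:G']\langle G',\sigma\rangle$ if the two basis vectors have the
same degree, and is zero otherwise. Since $B(G')\subset B(G)$, the
degrees agree exactly when $B(G')=B(G)$. Finally, the faces with
$B(G)=B$ are those contained in $R_B(x,\sigma)$.
\end{proof}

\subsection{Vanishing of homology}

We need two facts about half-open cones.

\begin{lemma}\label{lem:cones}
Let $R\subset V$ be defined by finitely many linear inequalities, of
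the form $g\geq0$ (the closed ones) or $g<0$.
\begin{enumerate}
\item Suppose that all the forms $g$ are non-negative on a vector
  $u_0$, and that the form in some closed inequality is positive on
  $u_0$. Then the Borel--Moore homology of $R$ vanishes.
\item Suppose that the forms in all the closed inequalities vanish on
  a subspace $U$. Then the Borel--Moore homology of $R$ vanishes in
  degrees below $\dim U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the dual statements for cohomology with compact supports,
using the Leray spectral sequence.

In (1), project to $V/\R u_0$. Each non-empty fiber is an interval
$[a,b)$ with $b\leq\infty$, and so has no compactly supported
cohomology.

In (2), project to $V/U$. Each non-empty fiber is an open convex
subset of a translate of $U$, and so has compactly supported
cohomology only in degree $\dim U$.
\end{proof}

\begin{proposition}\label{prop:vanishing}\hfill
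\begin{enumerate}
\item The complexes $e^-\cK(V^-)$ and $e^+\cK(V^+)$ are acyclic.
\item We have $H_k(e_x\cC)=0$ for $k<\rk x$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:graded} with $M=We_y$ for each $y$.

For (1), suppose that $u_0\in\rec(x)$ has $\pm\xi(u_0)>0$. The cone
$V^\pm\cap R_B(x,\sigma)$ has $\pm\xi\geq0$ among its closed
inequalities, so Lemma \ref{lem:cones}(1) applies to it.

For (2), fix $\sigma$ and $B$. If some $h_H$ with
$H\in A(x,\sigma)\setminus B$ is non-zero on $\rec(x)$, then Lemma
\ref{lem:cones}(1) applies with a suitable $u_0\in\rec(x)$. Otherwise
Lemma \ref{lem:cones}(2) applies, with $U$ the span of $\rec(x)$.
\end{proof}

These are bounded complexes of projective right modules. So those in
(1) are contractible, and $e_x\cC$ is homotopy equivalent to a complex
of projectives in degrees at least $\rk x$.

\subsection{Inverting the dualizing bimodule}

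For an automorphism $\theta$ of $W$, let $W_\theta$ be the regular
bimodule with its right action twisted by $\theta$.

\begin{theorem}\label{thm:inverse}
There are $Z$-algebra automorphisms $\theta,\theta'$ of $W$, fixing
every $e_x$, and quasi-isomorphisms of complexes of bimodules
\[\cC\otimes_W\omega\simeq W_\theta[d],\qquad
\omega\otimes_W\cC\simeq W_{\theta'}[d].\]
\end{theorem}

\begin{proof}
The second statement follows from the mirror image of the first. We
prove the first in three steps.

{\bf The homology lies in degree $d$.} Apply Proposition
\ref{prop:graded} to $M=\omega e_y$. Now $\sigma=-c$ for a chamber
$c\in\fS y$, and $A=A(x,-c)$ is the set of hyperplanes separating $x$
from $c$. Choose points $p\in x$ and $p'\in c$, and put $u_0=p-p'$.
Then $h_H(u_0)>0$ for all $H\in A$.

If $B\neq A$, then $R_B(x,-c)$ has no homology, by Lemma
\ref{lem:cones}(1). The remaining cone $R_A(x,-c)$ is open and convex,
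and it contains $-u_0$. Its homology is one dimensional and lies in
degree $d$.

Thus $\cC\otimes_W\omega$ has a single homology bimodule $\Omega$,
which is the kernel of the differential on the top term. Moreover,
$\gr(e_x\Omega e_y)$ has a left $S$-basis given by the fundamental
cycles
\[\gamma(x,c)=\sum_{\substack{G\subset R_A(x,-c)\\ \dim G=d}}
\epsilon(G)\,\langle G,-c\rangle\qquad(c\in\fS y).\]
Here $\epsilon(G)=\pm1$ compares the chosen orientation of $G$ with
that of $V$, so $\epsilon(wG)=\sgn(w)\epsilon(G)$. The cycle
$\gamma(x,c)$ has filtration degree $N+\ell(x,c)$.

{\bf The bimodule $\Omega$ is free of rank one on the left.} The sum
defining $\gamma(y,y)$ runs over all faces of dimension $d$. No
hyperplane is parallel to such a face $G$, so
$w(G\circ y)=wG\circ x$. The chamber $wy$ lies between $x$ and
$wG\circ x$ exactly when $h_H(wG)<0$ for every $H$ separating $x$ from
$wy$. By \eqref{eq:product}, the product
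$[x,wy]\langle G,-y\rangle$ is $\langle wG,-wy\rangle$ in that case,
and is zero otherwise. Therefore
\[[x,wy]\,\gamma(y,y)=\sgn(w)\,\gamma(x,wy).\]
Choose a lift $\gamma_y\in e_y\Omega e_y$ of $\gamma(y,y)$. The map
$We_y\to\Omega e_y$ given by $a\mapsto a\gamma_y$ is an isomorphism on
associated graded modules, and hence an isomorphism. So $\Omega$ is
freely generated on the left by $\gamma=\sum_y\gamma_y$.

{\bf The twist is an automorphism.} Define $\theta$ by
$\gamma b=\theta(b)\gamma$. This is a $Z$-algebra endomorphism of $W$
which fixes every $e_y$. By \eqref{eq:leading}, tensoring $W$ with the
fraction field of $Z$ gives the full endomorphism algebra of
$\bigoplus_y\operatorname{Frac}(S_y)$ over that field. By the
Skolem--Noether theorem, $\theta$ becomes an inner automorphism of
this matrix algebra, so it has determinant $1$ as a linear map. Since
$W$ is free of finite rank over $Z$, the map $\theta$ is bijective.
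\end{proof}

The terms of $\cC$ are projective on both sides, so the tensor
products in Theorem \ref{thm:inverse} are also derived tensor
products. Hence $\omega$ and $\cC$ are invertible in the derived
category of bimodules. Define
\[\Phi M=(W_\theta)^{-1}\otimes_W\cC\otimes_WM.\]
This is $\cC\otimes_WM$ with its action twisted by an automorphism
fixing every $e_x$. The functor $\omega\Lotimes_W-$ is an equivalence
with inverse $\Phi[-d]$. An inverse is also a right adjoint, so
\begin{equation}\label{eq:adjoint}
\RHom_W(\omega,M)\cong\Phi M[-d].
\end{equation}
Note also that $\omega$ is perfect on each side, since equivalences of
derived categories preserve compact objects.

\section{Homological dimensions of steadied quotients}

In this section $\xi$ is generic and $T$ is finite dimensional. All
$T$-modules are finite dimensional, and $(-)^*$ is the $\K$-linear
dual. By genericity,
\begin{equation}\label{eq:generic}
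e_F=e_Fe^\pm\quad\text{for every non-zero dominant face }F\subset V^\pm.
\end{equation}

\subsection{Resolving the quotient}

\begin{proposition}\label{prop:resolution}
The complex $\cK(V^-)$ is a resolution of the bimodule $T$. In
particular, $T$ is perfect over $W$ on each side, and
$\Ext^i_T(M,M')=\Ext^i_W(M,M')$ for all $T$-modules $M$ and $M'$.
\end{proposition}

\begin{proof}
The homology in degree $0$ is $W/\sum_FWe_FW$, where $F$ runs over the
dominant rays in $V^-$. The recession cone of any unsteady chamber
contains such a ray. Together with \eqref{eq:generic}, this shows that
$H_0=T$.

By Proposition \ref{prop:vanishing}(1), every homology group is a
finitely generated $T$-module, and so has finite length over $Z$. The
acyclicity lemma of Peskine and Szpiro \cite{PS} says the following:
over a Noetherian local ring of depth $d$, a complex of finite free
modules in degrees $0,\dots,d$ whose higher homology has finite length
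has no higher homology. We apply it at each maximal ideal of $Z$, and
obtain the first claim.

If $M$ is a $T$-module, then \eqref{eq:generic} gives
$T\Lotimes_WM=\cK(V^-)\otimes_WM=M$. The claim about $\Ext$ follows by
adjunction.
\end{proof}

\subsection{Extensions from injective modules}

Put $\Psi M=\cC\otimes_W\Phi M$.

\begin{proposition}\label{prop:serre}
Let $M$ and $L'$ be $T$-modules, with $L'$ simple. The homology groups
of $\Psi M$ are $T$-modules, and
\[\dim_\K\Ext^i_T(I(L'),M)=[H_{2d-i}(\Psi M):L']\cdot\dim_\K\End_T(L').\]
\end{proposition}

\begin{proof}
By \eqref{eq:generic}, we have $\cC\otimes_WM=\cK(V^+)\otimes_WM$. So
Proposition \ref{prop:vanishing}(1) shows that $e^+$ kills the
homology of $\Phi M$. On a module killed by $e^+$, the inclusion
$\cK(V^-)\to\cC$ induces an isomorphism of complexes, again by
\eqref{eq:generic}. It therefore induces a quasi-isomorphism on any
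bounded complex whose homology is killed by $e^+$. With Proposition
\ref{prop:resolution}, this gives
\begin{equation}\label{eq:psi}
\Psi M\simeq T\Lotimes_W\Phi M,
\end{equation}
which proves the first claim.

Let $f\in T$ be a primitive idempotent with $fL'\neq0$, and put
$P=fT$, so that $I(L')=P^*$. The right $W$-module $P$ is perfect; let
$P^\vee=\RHom_{W^\op}(P,W)$. On $Z$-modules of finite length, local
duality identifies $\RHom_Z(-,Z)[d]$ with $(-)^*$. Hence
\[I(L')\cong\RHom_Z(P,Z)[d]\cong\RHom_{W^\op}(P,\omega)[d]
\cong\omega\Lotimes_WP^\vee[d].\]
Using \eqref{eq:adjoint}, we obtain
\[\RHom_W(I(L'),M)\cong\RHom_W\bigl(P^\vee,\RHom_W(\omega,M)\bigr)[-d]
\cong P\Lotimes_W\Phi M[-2d].\]
By Proposition \ref{prop:resolution} and \eqref{eq:psi}, it follows
that $\Ext^i_T(I(L'),M)\cong fH_{2d-i}(\Psi M)$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $M$ be a finite dimensional $W$-module.
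\begin{enumerate}
\item If $H_k(\cC\otimes_WM)\neq0$, then
  $\rk H_k(\cC\otimes_WM)\leq k\leq\rk M$.
\item If $H_m(\Psi M)\neq0$, then $2\rk H_m(\Psi M)\leq m\leq2\rk M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim F>\rk M$, then $e_FM=0$, so $\cC\otimes_WM$ has no terms in
degrees above $\rk M$. By Proposition \ref{prop:vanishing}(2), we have
$e_xH_k(\cC\otimes_WM)=0$ whenever $\rk x>k$. This proves (1), and the
same bounds hold for $\Phi M$.

The module $H_m(\Psi M)$ is filtered by subquotients of the modules
$H_j(\cC\otimes_WH_k(\Phi M))$ with $j+k=m$. If such a module is
non-zero, then by (1) its rank is at most $j$, and
\[j\leq\rk H_k(\Phi M)\leq k\leq\rk M.\]
In particular $j\leq m/2$ and $m\leq2\rk M$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\Ext^i_T(I(L'),L)\neq0$. By Proposition
\ref{prop:serre}, the simple $L'$ occurs in $H_{2d-i}(\Psi L)$. Lemma
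\ref{lem:rank} gives $2\rk L'\leq2d-i\leq2\rk L$, which is (1).

We next show that these bounds are attained. The functor $\Psi$ is
invertible. Its inverse preserves bounded complexes with finite
dimensional homology, because $\omega$ is perfect. So $\Psi$ acts
injectively on the Grothendieck group of finite dimensional
$W$-modules, and hence on its subgroup $K_0(T\text{-mod})$. That is,
the square matrix with entries
\[\sum_m(-1)^m[H_m(\Psi L):L']\]
is non-singular. By Lemma \ref{lem:rank}, it is block triangular when
the simples are grouped by rank. In the diagonal block of rank $r$,
the entries are $[H_{2r}(\Psi L):L']$. Every row and every column of
this block must contain a non-zero entry. Together with (1) and
Proposition \ref{prop:serre}, this shows that
\[\pd I(L)=2\delta(L),\qquad
\min\{i\mid\Ext^i_T(T^*,L)\neq0\}=2\delta(L).\]
Now apply the second equation to $T^\op$ and the simple module $L^*$,
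which has the same rank as $L$. Since
$\Ext^i_{T^\op}(T^*,L^*)\cong\Ext^i_T(L,T)$, we get
$\grade L=2\delta(L)$. This proves (2).

The module $I(L)$ is a summand of the term $I^i$ in the minimal
injective resolution of $T$ exactly when $\Ext^i_T(L,T)\neq0$. In that
case $\pd I(L)=\grade L\leq i$, so $\pd I^i\leq i$. The injective
dimension of $T$ on one side is the projective dimension of $T^*$ on
the other, and both equal $2\max\delta$. Thus $T$ is
Auslander--Gorenstein.

Finally, $I(L)$ first appears in the resolution in degree
$2\delta(L)$, and it is projective exactly when $\delta(L)=0$. This
gives the dominant dimension and completes the proof of (3).
\end{proof}

\subsection{Cherednik and tensor product algebras}

By Section \ref{sec:diagrams} and Lemma \ref{lem:finite}, Theorem
\ref{thm:A} applies to the reduced steadied quotients described there.
We use three known facts about them.

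\begin{itemize}
\item The {\bf diagrammatic Cherednik algebras} are the finite direct
  sums of these quotients obtained by fixing the number of strands,
  for a cyclic quiver with at least two vertices or for the quiver
  $A_\infty$. Here $Q_{\mathsf e}=u-v$, and all edges have the same
  non-zero weight. These algebras are quasi-hereditary over every
  field \cite{WebRou,Bow}.
\item The cyclotomic $q$-Schur algebra of rank $n$ (we use all
  multicompositions with $n$ parts in each component) is
  quasi-hereditary \cite{DJM}. For $q\neq0,1$ and non-zero cyclotomic
  parameters, it is Morita equivalent to a finite direct sum of
  reduced steadied quotients with $n$ strands. The quiver is a union
  of cycles or of type A quivers, and the red lines are far apart
  \cite{WebHecke}.
\item The tensor product algebra $T^\bla_\nu$ of \cite{WebKnot} is the
  reduced steadied quotient for a Dynkin diagram whose edges all have
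  weight $0$, with red lines labeled $\lambda_1,\dots,\lambda_\ell$
  \cite[Thm.~A]{WebwKLR}. It has $d=\hgt(\lambda-\nu)$ black strands.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Quasi-hereditary algebras have finite global dimension, and the global
dimension then equals the injective dimension. So (1) and (2) follow
from Theorem \ref{thm:A}. (With no black strands, the algebras are
just $\K$.)

For (3), recall the categorical action from \cite{WebKnot}. The exact
functor $E_i$ truncates to the idempotents whose rightmost strand is
black with label $i$, and it has an exact left adjoint $F_i$. For any
module $M$, the module $E_jF_iM$ is a summand of the direct sum of
$F_iE_jM$ and some copies of $M$. If $L$ is simple, then the socle
$\tilde e_iL$ of $E_iL$ is simple or zero. These operators identify
the set of simples with the crystal
$B(\lambda_1)\otimes\cdots\otimes B(\lambda_\ell)$ \cite{LW}.

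Put $E=\bigoplus_iE_i$, and let $r(M)$ be the largest $m$ with
$E^mM\neq0$. We will show that $\rk L=r(L)=\hgt(\mu-\nu)$.

If $E^mL\neq0$, then $e_xL\neq0$ for a chamber $x$ containing a
loading whose $m$ rightmost strands are black. For $k=1,\dots,m$,
moving the last $k$ strands to the right is a recession direction of
$x$. So $\rk L\geq m$.

Conversely, suppose that $e_xL\neq0$. Then $x$ is not unsteady, so by
\eqref{eq:indicator} all vectors in $\rec(x)$ have non-negative
coordinates. Choose $u$ in the relative interior of $\rec(x)$, and let
$D=\{a\mid u_a>0\}$. Then $\rk x\leq|D|$. Moving far in the direction
$u$ gives a loading in $x$ where the strands of $D$ are to the right
of everything else. Hence $E^{|D|}L\neq0$. This shows that
$\rk L=r(L)$.

The relation between $E_jF_i$ and $F_iE_j$ gives
$r(F_iM)\leq r(M)+1$, by induction on $r(M)$. Suppose that
$\tilde e_iL\neq0$. This module embeds in $E_iL$, so
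$r(\tilde e_iL)\leq r(L)-1$. By adjunction, $F_i\tilde e_iL$ surjects
onto $L$, so $r(L)\leq r(\tilde e_iL)+1$. Thus every Kashiwara
operator which acts non-trivially lowers $r$ by exactly one. Also,
$r(L)=0$ exactly when $L$ is a highest weight element. Therefore
$r(L)=\hgt(\mu-\nu)$, and
\[\delta(L)=\hgt(\lambda-\nu)-\hgt(\mu-\nu)=\hgt(\lambda-\mu).\qedhere\]
\end{proof}

\section{The Auslander condition for $W$}

A Noetherian ring $W$ is Auslander--Gorenstein if it has finite
injective dimension on both sides and, for every finitely generated
left or right module $M$, every submodule of $\Ext^i_W(M,W)$ has grade
at least $i$. For finite dimensional algebras this agrees with our
earlier definition; see \cite{KM}. In this section the datum is
arbitrary, and $\xi$ need not be generic.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Fix $z$, and put $r=\rk z$. By the mirror image of Proposition
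\ref{prop:vanishing}(2), the complex of projectives $\cC e_z$ has no
homology below degree $r$. It is therefore homotopy equivalent to its
truncation $P_d\to\cdots\to P_r$, in which $P_k$ is a summand of
$\cC_ke_z$. So $P_k$ is a summand of a finite sum of modules $We_x$
with $\rk x\geq k$. By Theorem \ref{thm:inverse},
\[We_z\simeq(\omega\otimes_WP_\bullet)[-d].\]

Let $M$ be a finitely generated left module. Since $W$ is free over
$Z$, we have $\Ext^j_W(M,\omega e_x)\cong\Ext^j_Z(e_xM,Z)$. It follows
that the $Z$-module $\Ext^i_W(M,W)e_z$ has a finite filtration by
subquotients of the modules
\begin{equation}\label{eq:pieces}
\Ext_Z^{\,i-d+k}(e_xM,Z),\qquad r\leq k\leq\rk x.
\end{equation}
For a finitely generated $Z$-module $X$, the module $\Ext^j_Z(X,Z)$
vanishes when $j<d-\dim_ZX$, and its support has dimension at most
$d-j$.

If \eqref{eq:pieces} is non-zero, then the first of these facts gives
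\[i-d+k\ \geq\ d-\dim_Ze_xM\ \geq\ d-\Dim M+k.\]
By the second, the support of \eqref{eq:pieces} has dimension at most
$2d-i-k\leq2d-i-r$. Letting $z$ vary, we conclude that
\begin{equation}\label{eq:bounds}
\grade M\geq2d-\Dim M,\qquad\Dim\Ext^i_W(M,W)\leq2d-i.
\end{equation}
The mirror images of these inequalities hold for right modules.

The second inequality shows that $\Ext^i_W(M,W)=0$ for $i>2d$. So $W$
has injective dimension at most $2d$ on each side. Every submodule of
$\Ext^i_W(M,W)$ has $\Dim\leq2d-i$, and so has grade at least $i$ by
the first inequality. Thus $W$ is Auslander--Gorenstein.

Finally, the biduality spectral sequence filters $M$ by subquotients
of the modules $\Ext^i_{W^\op}(\Ext^i_W(M,W),W)$ with $i\geq\grade M$.
By \eqref{eq:bounds}, this gives $\Dim M\leq2d-\grade M$. The first
inequality of \eqref{eq:bounds} is therefore an equality.
\end{proof}

\end{document}
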